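\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\by}{\mathbf y}
\newcommand{\mom}{\mathbf m}
\newcommand{\vel}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bs}{\boldsymbol\sigma}
\newcommand{\pres}{\mathsf p}
\newcommand{\K}{\mathcal K}
\newcommand{\Lap}{\mathcal L}
\newcommand{\Q}{\mathcal Q}
\renewcommand{\O}{\mathcal O}
\newcommand{\R}{\mathbb R}
\newcommand{\dt}{\Delta t}
\newcommand{\dx}{\Delta x}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\tn}[1]{\lVert #1\rVert_{\mathrm{tr}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

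\title{On unconditionally positive Patankar schemes for\\ matrix-valued systems and the Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The modified Patankar-Runge-Kutta schemes of \cite{BDM03,KM18a} keep scalar quantities positive and conserved for every time step size, and they require linear systems only. They give no such guarantee for the pressure of a gas. We show that their M-matrix argument cannot be extended to the pressure, and we replace it by a Patankar trick with matrix weights. One linear system turns any update in flux form into an update in flux form with positive density and pressure or, more generally, with positive definite matrix states. The change is bounded in terms of the total violation of positivity, independently of the step size, the mesh and the distance to vacuum. This yields linearly implicit, unconditionally positive and conservative schemes of every order. For the Euler equations on periodic Cartesian grids we prove the error bound $\O(\dt^q+\dx^q)$ for smooth solutions, with $q$ arbitrarily large, and a Lax-Wendroff theorem which admits vacuum. Neither result needs a relation between $\dt$ and $\dx$.
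\end{abstract}

\section{Introduction}
This paper deals with conservative systems
\begin{equation}\label{eq:sys}
\frac{dy_i}{dt}=F_i(\by)=\sum_{j=1}^N g_{ij}(\by),\qquad g_{ij}=-g_{ji},\qquad i=1,\dots,N,
\end{equation}
in which the constituents $y_i$ of $\by=(y_1,\dots,y_N)$ and the fluxes $g_{ij}$ are Hermitian matrices. We denote by $\mathbb H_r$ the real vector space of Hermitian $r\times r$ matrices with inner product $\tr(AB)$. We write $A\succ0$ if $A$ is positive definite and $A\succeq 0$ if it is positive semidefinite.

\begin{defn}
A subspace $V\subset\mathbb H_r$ which contains the identity $I$ is a \textit{state space}, if the orthogonal projection $\Pi$ onto $V$ satisfies $\Pi A\succeq0$ for all $A\succeq0$. Its \textit{cone} is $\K=\{y\in V: y\succeq0\}$. A state $y\in V$ is \textit{positive} if $y\succ0$, and $\by\in V^N$ is positive if all $y_i$ are.
\end{defn}

Throughout, $y_i$ and $g_{ij}(\by)$ lie in a state space $V$, and $g_{ij}$ is defined at least for positive $\by$. The case $r=1$ is that of scalar concentrations. The real symmetric matrices and $\mathbb H_r$ itself are state spaces, which covers moment tensors and density matrices. Our main example is the following one.

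\begin{exa}\label{ex:euler}
A state $U=(\rho,\mom,E)$ of an ideal gas in $d\le3$ dimensions consists of density, momentum and total energy. Its pressure is $\pres=(\gamma-1)(E-|\mom|^2/(2\rho))$ with $\gamma>1$. Let $\Gamma_1,\Gamma_2,\Gamma_3\in\mathbb H_2$ be the Pauli matrices and $\Gamma(\bv)=\sum_a v_a\Gamma_a$ for $\bv\in\R^d$, so that $\Gamma(\bv)^2=|\bv|^2I_2$. We identify
\[
U=\begin{pmatrix}\rho I_2&\Gamma(\mom)\\ \Gamma(\mom)&2EI_2\end{pmatrix}\in\mathbb H_4 .
\]
Taking the Schur complement shows that
\[
U\succ0\quad\Longleftrightarrow\quad \rho>0\ \text{ and }\ \pres>0 .
\]
These matrices form a state space. Indeed, the projection of $Y\in\mathbb H_4$ with blocks $Y_{11},Y_{12},Y_{21},Y_{22}$ has $\rho=\frac12\tr Y_{11}$, $m_a=\frac12\re\tr(\Gamma_aY_{12})$ and $E=\frac14\tr Y_{22}$. If $Y\succ0$, then $\rho>0$, and the matrix $B=(\Gamma(\mom/\rho),\,-I_2)$ gives $2E-|\mom|^2/\rho=\frac12\tr(BYB^*)>0$. The semidefinite case follows by continuity.

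Hence every finite volume discretization of the Euler or Navier-Stokes equations on a periodic mesh has the form \eqref{eq:sys}, where $y_i$ is the integral of $U$ over the $i$th cell.
\end{exa}

\begin{rem}\label{rem:facts}
Let $A=A_+-A_-$ be the spectral splitting of $A\in\mathbb H_r$, let $|A|=A_++A_-$, and let $\tn{\cdot}$ be the trace norm, with $\tn{\by}=\sum_i\tn{y_i}$. We use three elementary facts.
\begin{enumerate}
\item Since $\Pi I=I$, the projection preserves traces and positive definiteness, and $\tn{\Pi A}\le\tr\Pi A_++\tr\Pi A_-=\tn A$.
\item If $A\in V$, then $A_\pm\in\K$. Indeed, $A_+$ is the unique semidefinite matrix closest to $A$ in the Frobenius norm, and $\Pi A_+$ is at least as close. In particular, \eqref{eq:sys} is a conservative production-destruction system with rates $p_{ij}=d_{ji}=(g_{ij})_+\in\K$.
\item Testing $B-A$ with the projector onto the range of $A_-$ gives
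\begin{equation}\label{eq:neg}
\tr A_-\le\tn{A-B}\quad\text{for all }B\succeq0 .
\end{equation}
\end{enumerate}
\end{rem}

\begin{defn}
The system \eqref{eq:sys} is \textit{positive}, if solutions with positive initial values stay positive. A one-step method is \textit{unconditionally positive}, if it maps positive $\by^n$ to positive $\by^{n+1}$ for every $\dt>0$. It is \textit{unconditionally conservative}, if for every $\dt>0$ it has the flux form $y_i^{n+1}=y_i^n+\sum_jG_{ij}$ with $G_{ij}=-G_{ji}\in V$.
\end{defn}

For $r=1$, Burchard, Deleersnijder and Meister \cite{BDM03} found methods which have both properties and need linear systems only. Kopecz and Meister \cite{KM18a} defined the general class of modified Patankar-Runge-Kutta (MPRK) schemes and determined the conditions for orders one and two. Higher orders followed in \cite{KM18b,OT20,IKM23} and a stability theory in \cite{IKM22}. The loss of order for vanishing data is studied in \cite{TOR22}, and a predictor-corrector form in \cite{NGSS26}.

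Much of the later work is directed at fluid flow. Patankar weights keep the water height in shallow water flows positive \cite{MO14}, and they are applied to the source terms of reacting flows in \cite{HZS19} and to the fluxes of the Euler equations in \cite{IMST26}. A Lax-Wendroff theorem was proved in \cite{BIOT25} under an additional bound on the total variation in time. The weights control the sign of single conserved variables. This is not enough for a gas, since positive $\rho$ and $E$ do not imply a positive pressure, and without a positive pressure the Euler equations are not hyperbolic.

Other ways to keep the pressure positive lack one of the features of MPRK schemes. The high order schemes of \cite{ZS10} need a CFL condition. Implicit schemes such as \cite{GHKL16,SY26} and the optimization based limiter of \cite{LBZ24} need nonlinear iterations. Kinetic relaxation with implicit upwind transport is linear and positive at first order, but its high order versions \cite{CFHMN19} come without a guarantee of positivity. Finally, one can damp the fluxes. A single damping factor, as in \cite{BBKS07}, is dictated by the worst cell, while a limiter which treats each flux separately reacts to the size of the fluxes and thus to the CFL number.

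We show that the pressure can be kept positive under the same terms as a concentration: for every step size, in flux form, at any order and with linear systems only. The main results are as follows.
\begin{itemize}
\item The classical Patankar trick extends to a cone if and only if this cone is an orthant in suitable coordinates (Theorem~\ref{thm:nogo}). This excludes the Euler equations.
\item Weighting by congruence works in every state space. The weights solve one linear system, which is always uniquely solvable (Theorem~\ref{thm:main}).
\item The weights change a given update by at most $4\sqrt{\eta M}+12\eta$, where $M$ is the conserved total trace and $\eta$ is the total violation of a prescribed lower bound. The size of the fluxes does not enter, and no positive and conservative correction can improve the leading term by more than a factor two (Theorem~\ref{thm:reflect} and Remark~\ref{rem:sharp}).
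\item There are such schemes of every order, even uniformly up to the boundary of the cone (Theorems~\ref{thm:order} and~\ref{thm:boundary}).
\item For the Euler equations there are such schemes which converge with arbitrarily high order and satisfy a Lax-Wendroff theorem, both without a CFL condition (Theorems~\ref{thm:smooth} and~\ref{thm:LW}).
\end{itemize}
To our knowledge, no earlier scheme for the Euler equations combines these properties.

Several ingredients are known. The matrix form of the cone in Example~\ref{ex:euler} is the Clifford representation of a Lorentz cone \cite{FK94}. Positivity by factorization underlies the square root formulations in \cite{BTRD11,RS14}, and returning numerical dissipation to the internal energy is a key device of \cite{GHKL16}. The proof of Theorem~\ref{thm:nogo} uses the argument on extreme rays from \cite{LS75}. In Section~\ref{sec:euler} stability comes from implicit residual smoothing, see \cite{CC16}, and the error analysis combines Strang's linearization argument \cite{Str64} with a theorem of Sun and Shu \cite{SS19}.

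Section~\ref{sec:schemes} defines the schemes and proves positivity and conservation. Their accuracy is the subject of Section~\ref{sec:order}, and Section~\ref{sec:euler} treats the Euler equations.

\section{Patankar schemes with matrix weights}\label{sec:schemes}
Every stage of a Patankar scheme starts from three data. These are a positive state $\by\in V^N$, \textit{transfers} $P_{ij}\in\K$ from constituent $j$ to constituent $i$, with $P_{ii}=0$, and positive \textit{Patankar-weight denominators} (PWDs) $\bs\in V^N$. The transfers include the factor $\dt$. Without weights they lead to the \textit{provisional state}
\begin{equation}\label{eq:prov}
\tilde y_i=y_i+\sum_j(P_{ij}-P_{ji}),
\end{equation}
which need not be positive.

The classical trick replaces $P_{ij}$ by $P_{ij}y_j^+/\sigma_j$, where $\by^+$ is the new state. Its direct generalization is
\begin{equation}\label{eq:classical}
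y_i^+=y_i+\sum_j\bigl(L_{ij}y_j^+-L_{ji}y_i^+\bigr),\qquad L_{ij}\colon V\to V\text{ linear},\quad L_{ij}\sigma_j=P_{ij}.
\end{equation}
For $r=1$ the system matrix is an M-matrix, so that its inverse preserves $\K^N$. The first theorem shows how far this argument reaches.

\begin{thm}\label{thm:nogo}
The following statements are equivalent.
\begin{enumerate}
\item[(a)] For all $N$, all transfers and all PWDs, the maps $L_{ij}$ can be chosen such that \eqref{eq:classical} is uniquely solvable and $\by\mapsto\by^+$ maps $\K^N$ into itself.
\item[(b)] The cone $\K$ is generated by a basis of $V$.
\end{enumerate}
\end{thm}
\begin{proof}
If (b) holds, we apply the classical trick to each coordinate. Each system matrix has non-positive off-diagonal entries and column sums one, and hence a non-negative inverse.

Now suppose that (a) holds and (b) fails. The closed pointed cone $\K$ is generated by its extreme rays and spans $V$. Choose a basis $x_1,x_2,\dots$ of $V$ consisting of extreme vectors. Since (b) fails, some extreme vector $x$ has two non-zero coordinates, say the first two. Take $N=2$ and
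\[
\sigma_1=\sum_ax_a,\qquad \sigma_2=P_{21}=\sigma_1+x_1,\qquad P_{12}=0 .
\]
By conservation, the solution of \eqref{eq:classical} for $\by=(v,0)$ is $(Tv,v-Tv)$ with a linear map $T$. If $v$ is extreme, both parts lie in $\K$, so $Tv$ is a multiple of $v$. Thus $T$ is diagonal in our basis and $x$ is an eigenvector. For $v=\sigma_1+\sigma_2$ the solution is $(\sigma_1,\sigma_2)$. This gives $Tx_1=\frac13x_1$ and $Tx_2=\frac12x_2$, so $x$ is not an eigenvector, which is a contradiction.
\end{proof}

In Example~\ref{ex:euler} all states $(1,\vel,|\vel|^2/2)$ are extreme, so (b) fails. We therefore separate the weights from the new state. The weights will solve a linear system, and the new state will be a quadratic function of them.

\begin{defn}\label{def:step}
The \textit{Patankar weights} $\Theta_1,\dots,\Theta_N\in\mathbb C^{r\times r}$ are the solution of the linear system
\begin{equation}\label{eq:weights}
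\Theta_iN_i-\sum_j\Theta_jP_{ij}=y_i,\qquad N_i=\frac12\Bigl(y_i+\sigma_i+\sum_j(P_{ij}+P_{ji})\Bigr).
\end{equation}
The \textit{Patankar step} $\by^+=\mathcal P(\by,P,\bs)$ is
\begin{equation}\label{eq:step}
y_i^+=y_i+\sum_j\bigl(\widehat P_{ij}-\widehat P_{ji}\bigr),\qquad \widehat P_{ij}=\Pi\bigl(\Theta_jP_{ij}\Theta_j^*\bigr).
\end{equation}
\end{defn}

\begin{defn}\label{def:scheme}
Let $a_{k\nu}$ and $b_\nu=a_{s+1,\nu}$ be the coefficients of an explicit $s$-stage Runge-Kutta method and let $\delta\in\{0,1\}$. A \textit{matrix MPRK scheme} starts with $\by^{(1)}=\by^n$. For $k=2,\dots,s+1$ it computes, from quantities already known, PWDs $\bs^{(k)}$ and transfers $P^{(k)}_{ij}$ with
\begin{equation}\label{eq:transfers}
P_{ij}^{(k)}-P_{ji}^{(k)}=\dt\sum_{\nu<k}a_{k\nu}g_{ij}(\by^{(\nu)}),
\end{equation}
and sets
\[
\by^{(k)}=\begin{cases}\mathcal P(\by^n,P^{(k)},\bs^{(k)}),&\delta=1\text{ or }k=s+1,\\ \bs^{(k)},&\text{otherwise}.\end{cases}
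\]
The new approximation is $\by^{n+1}=\by^{(s+1)}$. The provisional states are denoted by $\tilde\by^{(k)}=\by^n+\dt\sum_{\nu<k}a_{k\nu}F(\by^{(\nu)})$.
\end{defn}

\begin{rem}
The positive part of the right hand side of \eqref{eq:transfers} is always a possible choice of $P_{ij}^{(k)}$. Hence the Runge-Kutta coefficients may have any sign, and nothing is required of the fluxes. As in \cite{KM18a}, the parameter $\delta$ decides whether the stages are conservative. For $\delta=0$ there is only one system \eqref{eq:weights} per time step.
\end{rem}

\begin{rem}
The rows of the weights decouple in \eqref{eq:weights}. One therefore solves a system of size $rN$ with $r$ right hand sides, whose block sparsity is that of the transfers. Also $\widehat P_{ij}=0$ whenever $P_{ij}=0$, so no new connections arise. For the Euler equations with $d\le2$ one can use $r=2$, with diagonal entries $\rho$, $2E$ and off-diagonal entries $m_1\mp\mathrm im_2$.
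\end{rem}

\begin{thm}\label{thm:main}
For all positive $\by$ and $\bs$ and all transfers, the system \eqref{eq:weights} has a unique solution, and
\begin{equation}\label{eq:squares}
y_i^+=\Pi\Bigl(\Theta_i\sigma_i\Theta_i^*+(\Theta_i-I)y_i(\Theta_i-I)^*+\sum_j(\Theta_i-\Theta_j)P_{ij}(\Theta_i-\Theta_j)^*\Bigr)\succ0 .
\end{equation}
Consequently, every matrix MPRK scheme is well defined, has positive stages, and is unconditionally positive and conservative.
\end{thm}
\begin{proof}
For $X_1,\dots,X_N\in\mathbb C^{r\times r}$ let
\[
\Q(X)=\sum_i\tr\bigl(X_i(y_i+\sigma_i)X_i^*\bigr)+\sum_{i,j}\tr\bigl((X_i-X_j)P_{ij}(X_i-X_j)^*\bigr).
\]
Expanding the second sum gives
\begin{equation}\label{eq:coercive}
\Q(X)=2\re\sum_i\tr\Bigl(\Bigl(X_iN_i-\sum_jX_jP_{ij}\Bigr)X_i^*\Bigr).
\end{equation}
Since $\Q(X)>0$ for $X\ne0$, the square system \eqref{eq:weights} has a trivial kernel and is uniquely solvable.

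Put $Z_i=y_i+\sum_jP_{ij}$. By \eqref{eq:weights} we have $y_i+\sum_j\Theta_jP_{ij}=\Theta_iN_i$. Using this equation and its adjoint for the mixed terms, we find
\begin{multline*}
(\Theta_i-I)y_i(\Theta_i-I)^*+\sum_j(\Theta_i-\Theta_j)P_{ij}(\Theta_i-\Theta_j)^*\\
=\Theta_i(Z_i-2N_i)\Theta_i^*+y_i+\sum_j\Theta_jP_{ij}\Theta_j^* .
\end{multline*}
Here $Z_i-2N_i=-\sigma_i-\sum_jP_{ji}$. Adding $\Theta_i\sigma_i\Theta_i^*$ and applying $\Pi$ proves the identity in \eqref{eq:squares}.

All summands in \eqref{eq:squares} are semidefinite. A vector $v$ in the kernel of the first two satisfies $\Theta_i^*v=0$ and $\Theta_i^*v=v$, so $v=0$. Hence the sum is positive definite, and so is its projection. Finally, \eqref{eq:step} is in flux form.
\end{proof}

\section{Order conditions and error bounds}\label{sec:order}
We first estimate the effect of one Patankar step. The estimates hold with absolute constants, however large the transfers are. Let
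\[
R_i=\tilde y_i-\sigma_i,\qquad \chi=\sum_i\tr\bigl(R_i(y_i+\sigma_i)^{-1}R_i\bigr),\qquad X_i=\Theta_i-I .
\]

\begin{lem}\label{lem:bound}
We have $\Q(X)\le\chi$ and
\[
\tn{\by^+-\bs}\le B:=2\sqrt{\chi\tn{\bs}}+\chi .
\]
If $\sum_jP_{ji}\preceq K\sigma_i$ for all $i$, then also $\sum_{i,j}\tn{\widehat P_{ij}-P_{ij}}\le KB$.
\end{lem}
\begin{proof}
Inserting $\Theta_i=I+X_i$ into \eqref{eq:weights} gives
\begin{equation}\label{eq:residual}
X_iN_i-\sum_jX_jP_{ij}=\tfrac12R_i .
\end{equation}
By \eqref{eq:coercive} and the Cauchy-Schwarz inequality, $\Q(X)=\re\sum_i\tr(R_iX_i^*)\le\sqrt{\chi\Q(X)}$. This is the first claim.

By \eqref{eq:squares} we have $y_i^+-\sigma_i=\Pi(X_i\sigma_i+\sigma_iX_i^*+H_i)$, where $H_i\succeq0$ and $\sum_i\tr H_i=\Q(X)$. For $A\succeq0$ the factorization $X_iA=(X_iA^{1/2})A^{1/2}$ shows
\begin{equation}\label{eq:holder}
\tn{X_iA}\le\sqrt{\tr(X_iAX_i^*)\,\tr A}.
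\end{equation}
We use this with $A=\sigma_i$ and sum over $i$ with the Cauchy-Schwarz inequality, which proves the second claim.

For the last claim we write $\widehat P_{ij}-P_{ij}=\Pi(X_jP_{ij}+P_{ij}X_j^*+X_jP_{ij}X_j^*)$. The hypothesis gives $\sum_{i,j}\tr(X_jP_{ij}X_j^*)\le K\chi$ and $\sum_{i,j}\tr P_{ij}\le K\tn\bs$, and we conclude with \eqref{eq:holder} as before.
\end{proof}

\begin{rem}
For $r=1$ the classical weights $w_i=y_i^+/\sigma_i$ of \cite{KM18a} satisfy $(w_i-1)(N_i-R_i/2)-\sum_j(w_j-1)P_{ij}=R_i$. A comparison with \eqref{eq:residual} shows that $\Theta_i^2$ and $w_i$ agree to first order in the residuals $R_i$.
\end{rem}

Lemma~\ref{lem:bound} suggests to choose the PWDs close to the provisional state. Given positive \textit{floors} $z_i\in V$, we define the \textit{reflected PWDs} and the \textit{deficit} by
\begin{equation}\label{eq:reflect}
\sigma_i=z_i+|\tilde y_i-z_i|=\tilde y_i+2(\tilde y_i-z_i)_-,\qquad \eta=\sum_i\tr(\tilde y_i-z_i)_- .
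\end{equation}
By Remark~\ref{rem:facts}, $\sigma_i\in V$ and $\sigma_i\succeq z_i\succ0$. In Example~\ref{ex:euler} the eigenvalues are the roots of a quadratic equation, so \eqref{eq:reflect} is an explicit formula.

\begin{thm}\label{thm:reflect}
With the PWDs \eqref{eq:reflect} and $M=\sum_i\tr y_i$ we have
\[
\tn{\by^+-\tilde\by}\le4\sqrt{\eta M}+12\eta .
\]
If $\sum_jP_{ji}\preceq Kz_i$ for all $i$, then $\sum_{i,j}\tn{\widehat P_{ij}-P_{ij}}\le K(4\sqrt{\eta M}+12\eta)$. If $\eta=0$, all weights equal $I$.
\end{thm}
\begin{proof}
Let $A_i=(\tilde y_i-z_i)_-$. Then $R_i=-2A_i$ and $y_i+\sigma_i\succeq A_i$. The latter implies $A_i^{1/2}(y_i+\sigma_i)^{-1}A_i^{1/2}\preceq I$, and hence $\chi\le4\eta$. Since \eqref{eq:prov} is conservative, $\tn\bs=M+2\eta$. Thus
\[
B\le4\sqrt{\eta(M+2\eta)}+4\eta\le4\sqrt{\eta M}+10\eta .
\]
All claims now follow from Lemma~\ref{lem:bound}, together with $\tn{\bs-\tilde\by}=2\eta$ and $z_i\preceq\sigma_i$.
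\end{proof}

\begin{rem}\label{rem:sharp}
The square root cannot be avoided by any method. Let $r=N=2$ and
\[
y_1=y_2=\begin{pmatrix}1&0\\0&\eps^4\end{pmatrix},\qquad \tilde y_{1,2}=\begin{pmatrix}1&\pm\eps\\ \pm\eps&\eps^4\end{pmatrix},\qquad z_i=\eps^4y_i .
\]
Then $\sqrt{\eta M}=2\eps+o(\eps)$ as $\eps\to0$. Two semidefinite matrices with sum $y_1+y_2$ have off-diagonal entries of modulus at most $2\eps^2$. Their distance from $\tilde\by$ is therefore at least $4(\eps-2\eps^2)=(2+o(1))\sqrt{\eta M}$.
\end{rem}

\subsection{Schemes of arbitrary order}
In this subsection the fluxes are smooth on the set of positive states, $\by^n$ is a fixed positive state, and $\O$ refers to $\dt\to0$.

\begin{thm}\label{thm:order}
Let the Runge-Kutta method have order $q\ge1$ and let all transfers be $\O(\dt)$. The matrix MPRK scheme has order $q$, if
\begin{equation}\label{eq:cond}
\bs^{(k)}=\tilde\by^{(k)}+\O(\dt^{q-\delta}),\quad k=2,\dots,s,\qquad \bs^{(s+1)}=\tilde\by^{(s+1)}+\O(\dt^q).
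\end{equation}
These conditions hold for the reflected PWDs with floors $z_i=\vartheta y_i^n$, where $0<\vartheta<1$.
\end{thm}
\begin{proof}
Consider a Patankar step with $R_i=\O(\dt^l)$ and $l\ge0$. Since $y_i^n+\sigma_i\succeq y_i^n\succ0$, the inequality $\Q(X)\le\chi$ gives $X_i=\O(\dt^l)$. Hence $\widehat P_{ij}-P_{ij}=\O(\dt^{l+1})$. For both values of $\delta$, the conditions \eqref{eq:cond} therefore imply
\[
\by^{(k)}=\tilde\by^{(k)}+\O(\dt^q),\quad k\le s,\qquad \by^{n+1}=\tilde\by^{(s+1)}+\O(\dt^{q+1}).
\]
By induction over $k$, the stages differ from those of the Runge-Kutta method by $\O(\dt^q)$, and $\by^{n+1}$ differs from its result by $\O(\dt^{q+1})$. For the reflected PWDs, induction gives $\tilde\by^{(k)}=\by^n+\O(\dt)$, so that $\bs^{(k)}=\tilde\by^{(k)}$ for small $\dt$.
\end{proof}

The PWDs of \cite{BDM03} satisfy \eqref{eq:cond} as well. These are $\bs^{(2)}=\by^n$ for the forward Euler method, and $\delta=1$, $\bs^{(2)}=\by^n$, $\bs^{(3)}=\by^{(2)}$ for Heun's method.

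\subsection{Accuracy up to the boundary of the cone}
The constants in Theorem~\ref{thm:order} depend on the smallest eigenvalue of the data, whereas the weights matter most when this eigenvalue is tiny. Many scalar Patankar schemes lose their order in this situation \cite{TOR22}. Theorem~\ref{thm:reflect} allows us to avoid this.

Let $L_1,\dots,L_p$ be the Lagrange polynomials of distinct nodes $c_1,\dots,c_p\in[0,1]$. The \textit{Picard method} $\mathrm{Pic}(p)$ is the explicit Runge-Kutta method given by $Y_k^{[0]}=\by^n$ and
\begin{align*}
Y_k^{[l]}&=\by^n+\dt\sum_{\nu=1}^p\Bigl(\int_0^{c_k}L_\nu\Bigr)F(Y_\nu^{[l-1]}),\quad l=1,\dots,p-1,\\
\by^{n+1}&=\by^n+\dt\sum_{\nu=1}^p\Bigl(\int_0^1L_\nu\Bigr)F(Y_\nu^{[p-1]}).
\end{align*}
The quadrature errors are $\O(\dt^{p+1})$ and each sweep gains one order, so the method has order $p$. Polynomials of degree less than $p$ are integrated exactly, so its stability polynomial is $\psi_p(\zeta)=\sum_{j=0}^p\zeta^j/j!$.

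\begin{thm}\label{thm:boundary}
Let \eqref{eq:sys} be positive and let $F$ be smooth near $\Omega_M=\{\by\in\K^N:\tn\by=M\}$. For $q\ge1$ consider the matrix MPRK scheme based on $\mathrm{Pic}(2q+1)$ with $\delta=0$ and reflected PWDs with floors $z_i=\dt^{2q+2}y_i^n$. For every $T>0$ there are $C,\dt_0>0$ such that
\[
\tn{\by^n-\by(t^n)}\le C\dt^q,\qquad t^n=n\dt\le T,\quad \dt\le\dt_0,
\]
holds for all positive initial values $\by^0=\by(0)\in\Omega_M$.
\end{thm}
\begin{proof}
The set $\Omega_M$ is compact and convex. It is invariant under the exact flow by continuity, and it contains all $\by^n$ by Theorem~\ref{thm:main}. All constants below are uniform on $\Omega_M$.

Let $p=2q+1$, let $\bv(t)$ be the solution with $\bv(0)=\by^n$, and let $e_l$ be the largest distance of a stage of sweep $l$ from the corresponding value $\bv(c_k\dt)$. Then $e_0\le C\dt$. The provisional states of sweep $l$ have errors of at most $C(\dt\,e_{l-1}+\dt^{p+1})$. Since $\bv(t)\in\K^N$ and $z_i=\O(\dt^{p+1})$, inequality \eqref{eq:neg} gives a bound of the same form for their deficits, and by \eqref{eq:reflect} for $e_l$. Hence $e_l\le C\dt^{l+1}$ for $l\le p-1$. In particular, all stages lie where $F$ is smooth if $\dt_0$ is small.

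In the same way, the error and the deficit of the last provisional state are at most $C\dt^{2q+2}$. Theorem~\ref{thm:reflect} yields $\tn{\by^{n+1}-\bv(\dt)}\le C\dt^{q+1}$. The exact flow is Lipschitz continuous on $\Omega_M$, uniformly for times up to $T$, so summing the propagated local errors completes the proof.
\end{proof}

\section{The Euler equations}\label{sec:euler}
We now turn to
\begin{equation}\label{eq:euler}
\partial_tU+\sum_{a=1}^d\partial_af_a(U)=0,\qquad f_a(U)=u_aU+\pres\,(0,\mathbf e_a,u_a),
\end{equation}
with velocity $\vel=\mom/\rho$ and sound speed $c=\sqrt{\gamma\pres/\rho}$, in the state space of Example~\ref{ex:euler}. Theorems~\ref{thm:main}, \ref{thm:reflect} and~\ref{thm:order} apply on arbitrary periodic meshes. To analyze the joint limit $\dt,\dx\to0$, we use the torus $\mathbb T^d=(\R/\mathbb Z)^d$ with grid points $x_i=i\dx$, where $i$ is a multi-index and $1/\dx\ge3$ is an integer.

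The weights provide positivity, but we do not rely on them for stability at large CFL numbers. For this purpose the fluxes are smoothed. Fix $q\equiv3\pmod4$, put $\mu=(q+1)/2$, and fix $\beta\ge0$ and $0<\vartheta<1$. Let $D_a^\pm$ be the one-sided difference quotients and $\Lap=-\sum_aD_a^-D_a^+$. The central difference quotient $D_a$ of order $q+1$ is skew-symmetric. It factors as $D_a=D_a^-Q_a$, where $Q_a$ is a fixed combination of shifts whose coefficients sum to one. In the step from $t^n$ to $t^{n+1}$ we freeze
\[
\lambda=\lambda^n=\max_i\,(|\vel_i^n|+c_i^n),\qquad \ell=\kappa\lambda\dt,\qquad S=I-\bigl(I-(I+\ell^2\Lap)^{-1}\bigr)^\mu,
\]
with a constant $\kappa$ specified below. The flux from $x_i$ to $x_{i+\mathbf e_a}$ is the $i$th entry of
\[
\varphi_a(Y)=S\bigl(Q_af_a(Y)-\beta\lambda\dx^qD_a^+\Lap^{\mu-1}Y\bigr).
\]
The resulting system of the form \eqref{eq:sys} has the right hand side
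\begin{equation}\label{eq:F}
F(Y)=-\sum_{a=1}^dD_a^-\varphi_a(Y)=-\sum_{a=1}^dT_af_a(Y)-T_0Y,\qquad T_a=SD_a,\quad T_0=\beta\lambda\dx^qS\Lap^\mu .
\end{equation}

To choose the transfers we use the Lax-Friedrichs splitting $f_a^\pm(U)=\frac12(\lambda U\pm f_a(U))$. It is well known that $f_a^\pm(U)\succ0$ if $U\succ0$ and $\lambda\ge|\vel|+c$. Indeed, with $\alpha=\lambda\pm u_a\ge c$ the state $(\rho',\mom',E')=2f_a^\pm(U)$ satisfies $\rho'=\alpha\rho>0$ and $2\rho'E'-|\mom'|^2=2\alpha^2\rho\pres/(\gamma-1)-\pres^2>0$.

\begin{defn}\label{def:euler}
The scheme $\mathrm{MP}(q)$ is the matrix MPRK scheme for \eqref{eq:F} based on $\mathrm{Pic}(q)$, with $\delta=0$ and reflected PWDs. The stages use the floors $\vartheta U_i^n$. For the final step let
\[
\bar f_a=\sum_\nu b_\nu\varphi_a(U^{(\nu)}),\qquad w_{a,i}=\bar f_{a,i}-f_a^+(U_i^n)+f_a^-(U^n_{i+\mathbf e_a}).
\]
Its non-zero transfers are
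\[
P_{i+\mathbf e_a,i}=\frac{\dt}{\dx}\bigl(f_a^+(U_i^n)+(w_{a,i})_+\bigr),\qquad
P_{i,i+\mathbf e_a}=\frac{\dt}{\dx}\bigl(f_a^-(U_{i+\mathbf e_a}^n)+(w_{a,i})_-\bigr),
\]
and its floors are
\begin{equation}\label{eq:floor}
z_i=\frac{\vartheta\dx}{d\lambda\dt}\sum_jP_{ji}=\vartheta U_i^n+\frac{\vartheta}{d\lambda}\sum_a\bigl((w_{a,i})_++(w_{a,i-\mathbf e_a})_-\bigr).
\end{equation}
\end{defn}

One step requires a fixed number of solves with the scalar M-matrix $I+\ell^2\Lap$ and one system \eqref{eq:weights}. By Theorem~\ref{thm:main}, density and pressure are positive in all stages and at all time levels, for all $\dt$, $\dx$ and all positive data. Moreover,
\begin{equation}\label{eq:fluxform}
U^{n+1}=U^n-\dt\sum_aD_a^-\hat f_a,\qquad \hat f_{a,i}=\frac{\dx}{\dt}\bigl(\widehat P_{i+\mathbf e_a,i}-\widehat P_{i,i+\mathbf e_a}\bigr),
\end{equation}
so mass, momentum and total energy are conserved.

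The analysis needs two lemmas. The first is the strong stability of the Taylor polynomials of degree $3,7,11,\dots$

\begin{lem}[Sun and Shu \cite{SS19}]\label{lem:SS}
For $q\equiv3\pmod 4$ there is $\theta_q>0$, depending only on $q$, such that $\norm{\psi_q(Z)}\le1$ for every real square matrix $Z$ with $Z+Z^T\preceq0$ and $\norm Z\le\theta_q$. Here $\norm\cdot$ is the spectral norm.
\end{lem}

The operators above are Fourier multipliers. The symbol of $\Lap$ is $\omega(\xi)^2=\sum_a(2/\dx)^2\sin^2(\xi_a\dx/2)$. We denote the symbols of $S$ and $T_a$ by $\hat S$ and $t_a$, and regard all symbols as functions of $\xi\in\R^d$.

\begin{lem}\label{lem:symbols}
There is $C_0$, depending only on $q$, $d$ and $\beta$, such that $t_1,\dots,t_d$ and $t_0/\lambda$ have Lipschitz constant $C_0$ and modulus at most
\[
C_0\min\{\omega,\ 1/\dx,\ 1/\ell\}.
\]
Furthermore, $t_0\ge0$, $0\le\hat S\le1$ and $1-\hat S\le(\ell\omega)^{q+1}$.
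\end{lem}
\begin{proof}
With $x=\ell^2\omega^2$ we have $\hat S=1-(x/(1+x))^\mu$. This gives the last claims, as well as $\hat S\le\mu/(1+x)$ and $x\,|d\hat S/dx|\le\mu$. We also have $\omega\le2\sqrt d/\dx$ and $|\nabla\omega|\le1$. Each of the symbols in question has the form $\hat Sb$ with $|b|\le C\omega$ and $|\nabla b|\le C$. The assertion follows from $\omega\hat S\le\mu/(2\ell)$ and $\omega|\nabla\hat S|\le2\mu$.
\end{proof}

We now fix $\kappa\ge(2d+1)C_0/\theta_q$. This constant does not depend on the solution or the grid.

\subsection{Smooth solutions}
\begin{thm}\label{thm:smooth}
Let $U$ be a $C^\infty$ solution of \eqref{eq:euler} on $[0,T]\times\mathbb T^d$ with positive density and pressure, and let $U_i^0=U(0,x_i)$. There are $C,\eps_0>0$ such that $\mathrm{MP}(q)$ satisfies
\[
\max_{t^n\le T}\,\max_i|U_i^n-U(t^n,x_i)|\le C(\dt^q+\dx^q)
\]
whenever $\dt+\dx\le\eps_0$. The ratio $\dt/\dx$ is arbitrary.
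\end{thm}
\begin{proof}
Put $\eps=\dt+\dx$. All constants are independent of $n$, $\dt$ and $\dx$, and $\eps$ is taken small when necessary. Let $\norm\cdot_0$ be the discrete $L^2$ norm, $\Lambda=I+\Lap$ and $\norm v_l=\norm{\Lambda^{l/2}v}_0$. Since $d\le3$, the discrete Sobolev inequalities give $\norm v_\infty\le C\norm v_2$ and $\norm{vw}_l\le C\norm v_l\norm w_l$ for $l\ge2$.

The restriction $\bar U^n$ of $U(t^n,\cdot)$ to the grid is bounded in each of these norms. The flux $f_a$ is a polynomial in $U$ and $1/\rho$. Expanding $1/\rho$ in a Neumann series shows that, for each $l\ge2$, the map $f_a$ is smooth with uniformly bounded derivatives on a $\norm\cdot_l$-ball of fixed radius around $\bar U^n$.

Let $e^n=U^n-\bar U^n$ and assume inductively that $\norm{e^n}_2\le\eps$. Then $\lambda$ lies in a fixed compact subset of $(0,\infty)$, and the wave speeds of $\bar U^n$ are at most $2\lambda$. We keep this $\lambda$ fixed in \eqref{eq:F} and denote by $\Phi_t$ the step of size $t$ of the unmodified method $\mathrm{Pic}(q)$. By Lemma~\ref{lem:symbols},
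\begin{equation}\label{eq:T}
\norm{T_av}_l\le C\norm v_{l+1},\qquad \norm{T_av}_l\le C\eps^{-1}\norm v_l,\qquad a=0,\dots,d .
\end{equation}

\textit{Step 1: Linearization.} Let $J=F'(\bar U^n)$. By \eqref{eq:T} we have $\dt J=\O(1)$, and $\norm{Y-\bar U^n}_2=\O(\eps)$ implies $F(Y)=\O(1)$ and $F'(Y)-J=\O(1)$, all with respect to $\norm\cdot_2$. Let $\norm{Y-\bar U^n}_2\le\eps$. By induction over the stages, all stages of $\Phi_{\dt}(Y)$ and its result are within $\O(\eps)$ of $\bar U^n$. Differentiating the stage equations gives $\Phi_{\dt}'(Y)=\psi_q(\dt J)+\O(\dt)$. Hence
\begin{equation}\label{eq:lin}
\norm{\Phi_{\dt}(U^n)-\Phi_{\dt}(\bar U^n)-\psi_q(\dt J)e^n}_2\le C\dt\norm{e^n}_2 .
\end{equation}

\textit{Step 2: The deficits vanish.} By Step 1, the stages of $\Phi_{\dt}(U^n)$ equal $\bar U^n+\O(\eps)$ in the maximum norm. As $(1-\vartheta)\bar U^n$ is uniformly positive definite, they lie above their floors and coincide with the stages of $\mathrm{MP}(q)$. The multipliers in $\varphi_a$ are uniformly bounded, and $\varphi_a(\bar U^n)=f_a(\bar U^n)+\O(\eps)$ in $\norm\cdot_2$. Thus $w_a=\O(\eps)$ in the maximum norm, and the floors \eqref{eq:floor} equal $\vartheta\bar U^n+\O(\eps)$. So the final deficit is zero as well, and Theorem~\ref{thm:reflect} gives $U^{n+1}=\Phi_{\dt}(U^n)$.

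\textit{Step 3: Stability.} Let $A_a=f_a'(\bar U^n)$, and let $G_n$ be the square root of the positive definite Hessian of the entropy $-\rho\log(\pres\rho^{-\gamma})$ at $\bar U^n$. The matrices $B_a=G_nA_aG_n^{-1}$ are symmetric \cite{Har83}. Their eigenvalues are wave speeds, so their norms are at most $2\lambda$.

We need two commutator bounds in $\norm\cdot_0$. First, the discrete product rule gives $\norm{[\Lambda,A_a]v}_1\le C\norm v_2$, so that $T_a[\Lambda,A_a]\Lambda^{-1}=\O(1)$ by \eqref{eq:T}. Second, the Lipschitz bound of Lemma~\ref{lem:symbols} shows that the commutator of $T_a$ with multiplication by $e^{\mathrm i\xi\cdot x}$, $\xi\in2\pi\mathbb Z^d$, has norm at most $C|\xi|$. By Fourier expansion, the commutators of $T_a$ with the smooth matrix functions $G_n$ and $B_a$ are $\O(1)$. Since $J=-\sum_{a\ge1}T_aA_a-T_0$, it follows that
\[
G_n\Lambda J\Lambda^{-1}G_n^{-1}=Z+\O(1),\qquad Z=-\frac12\sum_{a=1}^d(T_aB_a+B_aT_a)-T_0 .
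\]
Here $Z+Z^T=-2T_0\preceq0$ and $\dt\norm Z\le(2d+1)C_0\lambda\dt/\ell\le\theta_q$. By Lemma~\ref{lem:SS}, the norm $|v|_n=\norm{G_n\Lambda v}_0$ therefore satisfies
\begin{equation}\label{eq:stab}
|\psi_q(\dt J)v|_n\le(1+C\dt)|v|_n .
\end{equation}
This norm is uniformly equivalent to $\norm\cdot_2$, and $|v|_{n+1}\le(1+C\dt)|v|_n$.

\textit{Step 4: Consistency.} By the first bound in \eqref{eq:T}, each evaluation of $F$ costs one derivative. Starting in a norm of sufficiently high index, induction over the stages shows that the stages of $\Phi_t(\bar U^n)$ equal $\bar U^n+\O(t)$ for $0\le t\le\dt$, and that the first $q+1$ derivatives of $\Phi_t(\bar U^n)$ with respect to $t$ are bounded in $\norm\cdot_2$.

The method has order $q$. So for $1\le j\le q$ the $j$th derivative at $t=0$ equals that of the solution of $Y'=F(Y)$, $Y(0)=\bar U^n$. This is a finite sum of expressions built from the operators $T_a$ and derivatives of the $f_a$ at $\bar U^n$. Replacing $T_a$ by $\partial_a$ for $a\ge1$ and $T_0$ by zero turns it into $\partial_t^jU(t^n,\cdot)$. On a smooth function each replacement causes an error $\O(\eps^q)$ in every norm $\norm\cdot_l$, by the order of $D_a$, the factor $\dx^q$ in $T_0$ and the bound on $1-\hat S$. We make the replacements from the innermost operator outwards and obtain from Taylor's formula
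\begin{equation}\label{eq:cons}
\norm{\Phi_{\dt}(\bar U^n)-\bar U^{n+1}}_2\le C\dt\,\eps^q .
\end{equation}

Step 2 and \eqref{eq:lin}, \eqref{eq:stab}, \eqref{eq:cons} give $|e^{n+1}|_{n+1}\le(1+C\dt)|e^n|_n+C\dt\,\eps^q$. Since $e^0=0$, Gronwall's inequality yields $\norm{e^{n+1}}_2\le C\eps^q$. As $q\ge3$, this is at most $\eps$ for small $\eps$, which closes the induction. The Sobolev inequality completes the proof.
\end{proof}

\subsection{Weak solutions}
Near shocks and vacuum the weights may be far from $I$, and we have no pointwise bound for them. Theorem~\ref{thm:reflect} nevertheless shows that they cannot produce wrong shock speeds.

For $C_*>0$ let $\Omega$ be the closure of the set of positive states with $\rho\le C_*$ and $|\vel|+c\le C_*$. This compact set contains the vacuum $U=0$ and states of zero pressure. On $\Omega$ we have $|U|+|f_a(U)|\le C\rho$, so $f_a$ is continuous there with $f_a(0)=0$. We identify quantities of the $n$th step with functions which are constant on $[t^n,t^{n+1})$ and on each grid cell. The numerical solution is then denoted by $U_\Delta$.

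\begin{thm}\label{thm:LW}
Consider a sequence of $\mathrm{MP}(q)$ solutions with $\dt,\dx\to0$ and $T/\dt\in\mathbb N$. Suppose that all time levels and stages take values in $\Omega$ and that $\lambda^n\ge1/C_*$. If $U^0\to U_0$ in $L^1(\mathbb T^d)$ and $U_\Delta\to U$ in $L^1((0,T)\times\mathbb T^d)$, then $U$ is a weak solution of \eqref{eq:euler} with initial value $U_0$. No bound on $\dt/\dx$ or on a total variation is required.
\end{thm}
\begin{proof}
Limits are taken in $L^2((0,T)\times\mathbb T^d)$ unless stated otherwise. By boundedness, $U_\Delta\to U$.

The symbols of $\dt\,T_a$, $SQ_a-I$, $\lambda\dx^qSD_a^+\Lap^{\mu-1}$ and $\dx D_a^+$ are uniformly bounded, by Lemma~\ref{lem:symbols} and $1/C_*\le\lambda^n\le C_*$. At each fixed frequency they tend to zero, uniformly in $n$. By Parseval's identity and dominated convergence, these operators map convergent sequences to null sequences.

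We claim that all stages converge to $U$. Suppose this holds for the stages before stage $k$. Since $f_a$ is continuous on $\Omega$, their fluxes converge to $f_a(U)$, and \eqref{eq:F} shows $\tilde U^{(k)}-U_\Delta\to0$. By \eqref{eq:reflect} and \eqref{eq:neg} with $B=(1-\vartheta)U_i^n$, we have $\tn{U_i^{(k)}-\tilde U_i^{(k)}}\le2\tn{\tilde U_i^{(k)}-U_i^n}$. This proves the claim.

In the same way, the final provisional state satisfies $\tilde U-U_\Delta\to0$, and $\bar f_a\to f_a(U)$. Moreover,
\[
f_a^+(U_i^n)-f_a^-(U_{i+\mathbf e_a}^n)=\tfrac12\bigl(f_a(U_i^n)+f_a(U^n_{i+\mathbf e_a})\bigr)-\tfrac\lambda2\bigl(U^n_{i+\mathbf e_a}-U_i^n\bigr)
\]
converges to $f_a(U)$. Hence $w_a\to0$, and the floors \eqref{eq:floor} satisfy $z-\vartheta U_\Delta\to0$. By \eqref{eq:neg}, the final deficits $\eta^n$ obey
\[
\bar\eta:=\dt\,\dx^d\sum_n\eta^n\le\dt\,\dx^d\sum_{n,i}\bigl(\tn{\tilde U_i-U_i^n}+\tn{z_i-\vartheta U_i^n}\bigr)\to0 .
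\]
Because of \eqref{eq:floor}, Theorem~\ref{thm:reflect} applies with $K=d\lambda\dt/(\vartheta\dx)$. The ratio $\dt/\dx$ cancels against the factor in \eqref{eq:fluxform}, and we obtain
\[
\sum_{a,i}\tn{\hat f_{a,i}-\bar f_{a,i}}\le\frac{dC_*}{\vartheta}\bigl(4\sqrt{\eta^nM}+12\eta^n\bigr),
\]
where $\dx^dM=\dx^d\sum_i\tr U_i^n$ is bounded. We multiply by $\dt\,\dx^d$ and sum over $n$. By the Cauchy-Schwarz inequality, $\norm{\hat f_a-\bar f_a}_{L^1}\le C(\sqrt{\bar\eta}+\bar\eta)$. Thus $\hat f_a\to f_a(U)$ in $L^1$.

Finally, let $\phi$ be smooth with compact support in $[0,T)\times\mathbb T^d$. We multiply \eqref{eq:fluxform} by $\dx^d\phi(t^{n+1},x_i)$ and sum by parts in $n$ and $i$. The difference quotients of $\phi$ converge uniformly, so in the limit
\[
\int_0^T\!\!\int_{\mathbb T^d}\Bigl(U\,\partial_t\phi+\sum_af_a(U)\,\partial_a\phi\Bigr)dx\,dt+\int_{\mathbb T^d}U_0\,\phi(0,\cdot)\,dx=0 .\qedhere
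\]
\end{proof}

\section{Summary and Outlook}
The M-matrix argument behind the classical Patankar trick is confined to orthants. Weighting the transfers by congruence removes this restriction for all state spaces, among them the states of an ideal gas. One linear system then gives positive density and pressure together with conservation of mass, momentum and energy, for any fluxes and any time step size. Its effect is controlled by the deficit and the conserved total trace alone. From this we obtained schemes of every order, error bounds up to the boundary of the cone, and, for the Euler equations, high order convergence and a Lax-Wendroff theorem without a CFL condition.

We have not proved a discrete entropy inequality, so Theorem~\ref{thm:LW} identifies the limit as a weak solution only. Theorems~\ref{thm:smooth} and~\ref{thm:LW} are restricted to periodic Cartesian grids, and the practical efficiency of the schemes remains to be tested numerically. It is also open whether linear systems suffice for further constraints, such as a minimum principle for the specific entropy.

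\end{document}
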